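\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \T {{\mathbb T}}
\def \cB {{\mathcal B}}
\def \cD {{\mathcal D}}
\def \cE {{\mathcal E}}
\def \cX {{\mathcal X}}
\def \cY {{\mathcal Y}}
\def \td {\widetilde}
\def \eps {\varepsilon}
\def \subset {\subseteq}
\def \emptyset {\varnothing}
\def \d {\mathrm d}

\begin{document}

\title[The surface term in the extinction time]{The surface term in the extinction time of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_D$ be the extinction time of the supercritical contact process on a finite subset $D$ of $\Z^d$, $d\ge2$. For cubes, Mountford proved that $\log E[\tau_D]=\gamma|D|+o(|D|)$. We find the sign of the next term, and its order up to logarithms, in the whole supercritical phase. Every large finite set satisfies $\log E[\tau_D]\le\gamma|D|-c|\partial D|$, and for dilations of a convex body this bound is sharp up to a power of $\log|D|$ in the second term. Periodic boundary conditions prolong the life of the process on a cube of side $n$ by a factor of at least $e^{cn^{d-1}}$, but not beyond $n^Ce^{\gamma n^d}$. This last bound comes from an inequality valid for all finite graphs and infection rates: the extinction time on a $k$-fold cover dominates the maximum of $k$ independent extinction times on the base.
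\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G=(V,E)$ be a graph of bounded degree and let $\lambda>0$. In the contact process on $G$, a set $\xi_t\subset V$ of infected sites evolves according to the generator
$$
\Omega f(A)=\sum_{x\in V}\big(f(\phi_xA)-f(A)\big)+\lambda\sum_{e\in E}\big(f(\phi_eA)-f(A)\big).
$$
Here $\phi_xA=A\setminus\{x\}$, while $\phi_eA=A\cup e$ if the edge $e$ meets $A$ and $\phi_eA=A$ if it does not. Thus each infected site recovers at rate $1$ and infects each neighbor at rate $\lambda$. When $G$ is finite, the process started from $V$ reaches the empty set at a finite time $\tau_G$, its \emph{extinction time}.

We are concerned with the way in which $\tau_G$ depends on the geometry of $G$. The classical case is the cube $B_n=\{1,\ldots,n\}^d$, with $\lambda$ above the critical value $\lambda_c(\Z^d)$ for survival on the infinite lattice. The process is then metastable, and $\tau_{B_n}/E[\tau_{B_n}]$ is asymptotically exponential \cite{CGOV,Sc85,Mo93}. It therefore remains to understand the mean. Durrett and Schonmann \cite{DS88} for $d=1$, and Mountford \cite{Mo99} for $d\ge2$, showed that there is a constant $\gamma=\gamma(d,\lambda)\in(0,\infty)$ such that
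\begin{equation}
\label{e:mountford}
\log E[\tau_{B_n}]=\gamma n^d+o(n^d).
\end{equation}

Later work has dealt with less regular graphs. Mountford, Mourrat, Valesin and Yao \cite{MMVY} proved that, for $\lambda>\lambda_c(\Z)$, the quantity $\log E[\tau_G]$ is of order $|V|$ on all connected graphs of bounded degree, and in particular on all connected subsets of $\Z^d$. Under the same assumption on $\lambda$, Schapira and Valesin obtained a nearly exponential bound without any restriction on the degrees \cite{SV17}, and proved the analogue of \eqref{e:mountford} for percolation clusters and other random graphs \cite{SV18}.

In all these estimates the size of the graph enters through its volume alone. They do not distinguish a cube from a ball or from a torus, and for $d\ge2$ we know of no earlier result on the sign or the order of the error in \eqref{e:mountford}. We show that the error is negative and is governed by the boundary.

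In the first three theorems, $d\ge2$ and $\lambda>\lambda_c(\Z^d)$ are arbitrary. A set $D\subset\Z^d$ is regarded as an induced subgraph, and $\partial D$ is the set of edges with exactly one endpoint in $D$. We write $\T_n$ for the torus $(\Z/n\Z)^d$.

\begin{theorem}
\label{t:convex}
Let $U\subset\R^d$ be a nonempty bounded open convex set, and let $D_n=nU\cap\Z^d$. There exist $c,C>0$ such that, for $n$ large enough,
$$
\gamma|D_n|-Cn^{d-1}(\log n)^{d+2}\ \le\ \log E[\tau_{D_n}]\ \le\ \gamma|D_n|-cn^{d-1}.
$$
\end{theorem}

\begin{theorem}
\label{t:all}
There exist $c>0$ and $n_0$ such that every finite set $D\subset\Z^d$ with $|D|\ge n_0$ satisfies
$$
\log E[\tau_D]\le\gamma|D|-c|\partial D|.
$$
\end{theorem}

\begin{theorem}
\label{t:torus}
There exist $c,C>0$ such that, for $n$ large enough,
$$
e^{cn^{d-1}}E[\tau_{B_n}]\ \le\ E[\tau_{\T_n}]\ \le\ n^Ce^{\gamma n^d}.
$$
\end{theorem}

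In particular, $\log E[\tau_{B_n}]=\gamma n^d-n^{d-1+o(1)}$. The same holds in probability for $\log\tau_{B_n}$. Indeed, on any finite graph, Lemma~\ref{l:basic}(3) and Markov's inequality show that $\tau_G/E[\tau_G]$ lies in $[\eps,1/\eps]$ with probability at least $1-2\eps$.

The upper bound for the torus has no surface term. It follows from a comparison that has nothing to do with the lattice. A graph $\td G$ is a \emph{$k$-fold cover} of $G$ if there is a $k$-to-one map $\pi$ from the vertices of $\td G$ onto those of $G$ which sends the neighbors of each vertex $x$ bijectively to the neighbors of $\pi(x)$.

\begin{theorem}
\label{t:cover}
If $\td G$ is a $k$-fold cover of a finite graph $G$, then for all $\lambda>0$ and $t\ge0$,
$$
P[\tau_{\td G}\le t]\le P[\tau_G\le t]^k.
$$
\end{theorem}

These results stop short of a two-term expansion. We do not remove the logarithmic factor from Theorem~\ref{t:convex}, and we do not show that the second term divided by $n^{d-1}$ converges. On the torus we expect the upper bound to be the truth up to a power of $n$, but we do not prove the corresponding lower bound.

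\medskip

We now describe the proofs and the plan of the paper. The central quantity is the cost of early extinction, $R_G(t)=-\log P[\tau_G\le t]$. Its elementary properties, and the known estimates that we use, are collected in Section~\ref{s:background}. In Section~\ref{s:early} we show that $R_G(t)$ is close to $\log E[\tau_G]$ for a time $t$ that is polynomial in the size of our graphs. This requires a bound on the time that the process takes to forget its initial state, as in \cite{Mo93,MMVY}. We obtain one for any graph from a variance argument in the spirit of Aizenman, Kesten and Newman \cite{AKN} and Cerf \cite{Ce15}.

Section~\ref{s:reflect} contains the lower bound of Theorem~\ref{t:convex}. If extinction in a cube were too cheap, we could place reflected copies of it side by side and extinguish a much larger cube at a cost per site below $\gamma$. Kesten \cite{Ke87} patched minimal cutsets together in this way. The difficulty here is that the infection crosses between neighboring copies throughout a long time interval, and we cannot afford to prevent this. We show that it suffices to close a typical edge between two copies for a polylogarithmic amount of time.

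Theorem~\ref{t:all} is proved in Section~\ref{s:boundary}. We condition the process on a large torus to die early, and distribute the relative entropy of the conditioned law among the sites and the edges, as in the proof of Shearer's inequality \cite{CGFS,MT10}. A set with a large boundary has fewer edges per site than the torus. It is therefore cheaper to extinguish, provided that the edges carry a positive share of the entropy. Proving that they do is the main step.

In Section~\ref{s:cover} we prove Theorem~\ref{t:cover} and deduce Theorem~\ref{t:torus}. The argument combines the log-supermodularity of extinction probabilities, found by Belitsky, Ferrari, Konno and Liggett \cite{BFKL}, with a majorization lemma that Ruozzi \cite{Ru12} used for partition functions on covers.

\medskip

\noindent\textbf{Notations.} We write $|A|$ for the cardinality of a set and $|x|$ for the supremum norm. Distances in space and in space-time are measured in this norm. The letters $c$ and $C$ stand for positive constants that may change from line to line. They depend only on $d$, $\lambda$ and, where it appears, $U$.

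\section{Background on the contact process}
\label{s:background}

We use the graphical construction. Each site $x$ carries a Poisson process of \emph{death marks} of rate $1$ on the time axis, and each edge $e$ carries a Poisson process $N^e$ of \emph{links} of rate $\lambda$. These processes are independent. An \emph{infection path} moves forward in time, may cross an edge in either direction at the time of a link, and meets no death mark. We write $(x,s)\to(y,t)$ if there is such a path from $(x,s)$ to $(y,t)$. The process started from $A$ is
$$
\xi^A_t=\{y:(x,0)\to(y,t)\text{ for some }x\in A\}.
$$
It increases with $A$ and with the graph. The law of the construction is invariant under time reversal, which is the self-duality of the process.

An event is \emph{increasing} if it is preserved by adding links and by removing death marks. We use three standard facts on Poisson processes \cite[Theorems 20.4, 4.1 and 18.7]{LP18}. The first is Harris's inequality: increasing events are positively correlated. The second is the Mecke formula. The third is the Poincar\'e inequality
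$$
\operatorname{Var}(f)\le\int E\big[(\nabla_zf)^2\big]\,\mu(\d z),
$$
where $\mu$ is the intensity measure and $\nabla_zf$ is the change in $f$ caused by adding the point $z$.

For a finite graph $G$ and $t>0$, put
$$
R_G(t)=-\log P[\tau_G\le t].
$$

\begin{lemma}
\label{l:basic}
Let $G=(V,E)$ be a finite graph.
\begin{enumerate}
\item The function $R_G$ is nonincreasing, and $R_G(1)\le|V|+\lambda|E|$.
\item If $G_1,\ldots,G_k$ are vertex-disjoint subgraphs of $G$, then $R_G\ge\sum_iR_{G_i}$. Adding an edge to $G$ increases $R_G(t)$ by at most $\lambda t$.
\item For all $t>0$, we have $\log E[\tau_G]\le R_G(t)+\log t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), require a death mark at each site, and no links, during $[0,1]$. For (2), extinction on $G$ implies extinction on each $G_i$, and these events are independent. Moreover, a new edge has no link in $[0,t]$ with probability $e^{-\lambda t}$. For (3), monotonicity gives $P[\tau_G>jt]\le P[\tau_G>t]^j$, so that $E[\tau_G]\le t/P[\tau_G\le t]$.
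\end{proof}

From now on $d\ge2$ and $\lambda>\lambda_c(\Z^d)$, except where general graphs are considered. By parts (1) and (2), we may define, for $t\ge1$,
\begin{equation}
\label{e:r}
r(t)=\sup_N\frac{R_{B_N}(t)}{N^d}=\lim_{N\to\infty}\frac{R_{B_N}(t)}{N^d}=\lim_{N\to\infty}\frac{R_{\T_N}(t)}{N^d}.
\end{equation}
The function $r$ is nonincreasing and bounded by $1+d\lambda$. We \emph{define}
$$
\gamma=\lim_{t\to\infty}r(t).
$$
Theorem~\ref{t:convex} will show that this is the constant in \eqref{e:mountford}.

We need the following estimates for the process on $\Z^d$. There, $\tau^A$ denotes the extinction time of $\xi^A$.

\begin{proposition}
\label{p:known}
There exist $a\in(0,1]$, an integer $v\ge1$ and $c,C>0$ such that the following hold for all $t\ge1$.
\begin{enumerate}
\item $P[t\le\tau^{\{0\}}<\infty]\le Ce^{-ct}$.
\item $P[\tau^A<\infty]\le e^{-c|A|}$ for every finite set $A$.
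\item $P\big[\tau^{\{0\}}=\infty,\ y\in\xi^{\Z^d}_t\setminus\xi^{\{0\}}_t\big]\le Ce^{-ct}$ whenever $|y|\le at$.
\item The probability that a sequence of links at increasing times in $[0,2t]$ leads from $0$ to a site at distance at least $vt$ is at most $2^{-t}$.
\end{enumerate}
\end{proposition}

Parts (1)--(3) are the exponential estimates behind the shape theorem. They hold for all $\lambda>\lambda_c(\Z^d)$ by the construction of Bezuidenhout and Grimmett \cite{BG90}; see \cite{DG82,Du91} and \cite[Section I.2]{Li99}. For (4), the expected number of sequences of $m$ successive links starting from $0$ is $(4d\lambda t)^m/m!$, so any $v\ge8ed\lambda$ will do.

Closing the edges of $\partial B_N$ until time $t$ shows that
$$
P[\tau^{B_N}<\infty]\ge e^{-\lambda t|\partial B_N|}\,P[\tau_{B_N}\le t].
$$
By part (2), $r(t)\ge c$ for all $t$. Hence $\gamma>0$.

\section{Early extinction and mean extinction time}
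\label{s:early}

Our first lemma is a converse to Lemma~\ref{l:basic}(3). It holds for every $\lambda>0$.

\begin{lemma}
\label{l:early}
Let $G=(V,E)$ be a finite graph and put $M=|V|+\lambda|E|$. Suppose that $s\ge1$ and $p>0$ satisfy $P[(x,0)\to(y,s)]\ge p$ for all $x,y\in V$. Then
$$
R_G(t)\le\log\big(12E[\tau_G]\big)\qquad\text{for all }t\ge28M^6s^2/p^2.
$$
\end{lemma}

\begin{proof}
Let $m=\lceil M^5s/p^2\rceil$. For $x,y\in V$, let $f$ be the indicator of $(x,0)\to(y,ms)$. Let $\cD_{x,y}$ be the event that $f=0$, although $(x,0)$ is connected to time $ms$ and $(y,ms)$ is connected from time $0$.

For $1\le j\le m$, let $q_j$ be the conditional probability that $f=1$, given the marks outside the time interval $[(j-1)s,js]$. On $\cD_{x,y}$, these marks contain a path from $(x,0)$ to time $(j-1)s$ and a path from time $js$ to $(y,ms)$. Hence $q_j\ge p$ on this event, and
$$
p\,P[\cD_{x,y}]\le E[(1-f)q_j]=E[q_j(1-q_j)].
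$$
The right-hand side is the mean conditional variance of $f$. We apply the Poincar\'e inequality in each of the $m$ intervals and sum, which gives
$$
mp\,P[\cD_{x,y}]\le\int E\big[|\nabla_zf|\big]\,\mu(\d z).
$$
Since $f$ is increasing, the Mecke formula identifies the integral as $\operatorname{Cov}(f,X)$, where $X$ is the number of links minus the number of death marks in $[0,ms]$. This covariance is at most $\frac12\sqrt{msM}$. By the choice of $m$,
$$
\sum_{x,y}P[\cD_{x,y}]\le\frac{|V|^2}{2p}\sqrt{\frac{sM}{m}}\le\frac12.
$$

Say that a time interval of length $ms$ is \emph{coupling} if none of the corresponding translates of the events $\cD_{x,y}$ occurs. A process that is alive at the end of such an interval agrees, from then on, with any process started from $V$ at or before the beginning of the interval.

Put $k=\lceil2M\rceil+4$ and $T=kms$. With probability at least $1-2^{-k}$, the interval $[(j-1)T,jT]$ contains a coupling interval. If it does, and if $jT<\tau_G\le(j+1)T$, then the process started from $V$ at time $(j-1)T$ is extinct at time $(j+1)T$. Therefore
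$$
P[jT<\tau_G\le(j+1)T]\le2^{-k}+P[\tau_G\le2T]
$$
for $j\ge1$, and this is obvious for $j=0$. Since $T\ge1$ and $E[\tau_G]\ge1$, summing gives
$$
\tfrac12\le P\big[\tau_G\le2E[\tau_G]\big]\le3E[\tau_G]\big(2^{-k}+P[\tau_G\le2T]\big).
$$
By Lemma~\ref{l:basic}, $E[\tau_G]\le e^M\le2^k/16$. It follows that $P[\tau_G\le2T]\ge1/(12E[\tau_G])$. Finally, $2T\le28M^6s^2/p^2$.
\end{proof}

To apply this to convex sets we first round their corners. By Harris's inequality and parts (3) and (4) of Proposition~\ref{p:known}, there are $t_1\ge1$ and $p_1>0$ with the following property. If $t\ge t_1$ and $|y-x|\le at$, then with probability at least $p_1$ there is an infection path from $(x,0)$ to $(y,t)$ which stays within distance $vt$ of $x$. We call such a path a \emph{move} of duration $t$.

Fix an integer $k_0$ with $(k_0-1)/v\ge\max(t_1,2/a)$. For $U$ as in Theorem~\ref{t:convex}, put
$$
K_n=\big\{u\in\R^d:u+[-k_0,k_0]^d\subset nU\big\},\qquad\td D_n=\big(K_n+[-k_0,k_0]^d\big)\cap\Z^d.
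$$
The set $K_n$ is convex, $\td D_n\subset D_n$, and $|D_n\setminus\td D_n|\le Cn^{d-1}$. For $U=(0,1)^d$ and $n$ large, we have $\td D_{n+1}=B_n$.

\begin{proposition}
\label{p:early}
There is an integer $\kappa\ge2$ such that, for $n$ large enough and $G$ any of the graphs $\td D_n$, $B_n$ and $\T_n$,
$$
R_G(n^\kappa)\le\log\big(12E[\tau_G]\big).
$$
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{l:early} with $s\le Cn$ and $p\ge n^{-C}$. Since $B_n$ is a spanning subgraph of $\T_n$, it is enough to treat $\td D_n$.

For some $\eps>0$ depending on $U$, the set $K_n$ has diameter at most $n/\eps$ and contains the ball of radius $\eps n$ around a site $o$. Let $x\in\td D_n$, and choose $u\in K_n$ with $|x-u|\le k_0$. With probability at least $c$, the infection passes in one unit of time, inside $u+[-k_0,k_0]^d$, from $x$ to a site nearest to $u$.

We now follow the segment from $u$ to $o$. Consider the point of this segment at distance $b$ from $u$, and a site nearest to it. By convexity, $\td D_n$ contains all sites within distance $\rho=k_0-1+\eps^2b$ of that site. A move of duration $\rho/v$ therefore stays in $\td D_n$, and we can use it either to increase $b$ by $a\rho/(2v)$ or to reach $o$. The radii $\rho$ grow geometrically, so we arrive at $o$ after at most $C\log n$ moves, of total duration at most $Cn$.

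By time reversal, we can go from $o$ to any $y\in\td D_n$ in the same way. In between, we insert a bounded number of moves from $o$ to itself, with durations in $[\eps n/(2v),\eps n/v]$, so that the total duration $s$ does not depend on $x$ and $y$. The moves occupy disjoint time intervals, so all of them succeed with probability at least $n^{-C}$.
\end{proof}

\section{Comparison with reflected cubes}
\label{s:reflect}

By \eqref{e:r}, $R_{B_n}(T)\le r(T)n^d$. Closing the boundary edges until time $T$ gives the reverse inequality with an error of order $n^{d-1}T$, which is useless for $T=n^\kappa$. The purpose of this section is to replace $T$ by a power of $\log T$.

\begin{proposition}
\label{p:reflect}
There exists $C$ such that, for all integers $T\ge2$ and $1\le n\le T$,
$$
R_{B_n}(T)\ge r(T)n^d-Cn^{d-1}(\log T)^{d+1}.
$$
\end{proposition}

We work with the graphical construction on $\Z^d\times\R$. Let $\ell=\lceil C_0\log T\rceil$, where $C_0\ge1$ is a large constant, and put
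$$
w_1=\lceil4v/a\rceil\,\ell,\qquad w_2=\lceil4/a\rceil\,w_1,\qquad w=10vw_2.
$$
All three are constant multiples of $\ell$. A point $(z,s)\in\Z^{d+1}$ is \emph{fertile} if an infection path leads from it to time $s+\ell$. It is \emph{old} if an infection path leads to it from time $s-\ell$.

Given $(x,t)\in\Z^{d+1}$, let $\cB$ be the set of points of $\Z^{d+1}$ within distance $w_2$ of $(x,t)$. We say that $(x,t)$ is \emph{good} if the following conditions hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G$_1$)] For each $(z,s)\in\Z^{d+1}$ within distance $5vw_2$ of $(x,t)$, no sequence of links at increasing times in $[s,s+2\ell]$ leads from $z$ to a site at distance $v\ell$ from $z$.
\item[(G$_2$)] If $(z,s)\in\cB$ is fertile, $(z',s')\in\cB$ is old, $s'-s\ge\ell$ and $|z'-z|\le a(s'-s)$, then $(z,s)\to(z',s')$.
\item[(G$_3$)] For each $(z,s)\in\cB$, there is a site $z'$ with $|z'-z|\le\ell$ such that $(z',s)$ is both old and fertile.
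\end{enumerate}
Under (G$_1$), the paths involved in (G$_2$) and (G$_3$) stay within distance $4vw_2$ of $x$. Whether $(x,t)$ is good is therefore determined by the marks within distance $w$ of it.

\begin{lemma}
\label{l:good}
A point is bad with probability at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
The conditions involve polynomially many points and pairs of points, so we may consider one at a time. For (G$_1$), use part (4) of Proposition~\ref{p:known}.

Suppose that (G$_2$) fails for a given pair. Then the process started from $(z,s)$ lives for time $\ell$ but not forever, or the same is true of the time-reversed process started from $(z',s')$, or else both live forever and the two points are not connected. Parts (1) and (3) bound the probabilities of these events.

For (G$_3$), let $A$ be a ball of radius $\ell$, and let $O$ and $F$ be the sets of its sites that are old and fertile, respectively, at time $s$. These two sets are independent. Let $c$ be the constant of part (2), and let $A'$ contain each site of $A$ independently with probability $1-e^{-c}$. Applying part (2) to $F$ and then to $O$, we find
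$$
P[O\cap F=\emptyset]\le E\big[e^{-c|O|}\big]=P[O\cap A'=\emptyset]\le E\big[e^{-c|A'|}\big]=\big(1-(1-e^{-c})^2\big)^{|A|}.\qedhere
$$
\end{proof}

\begin{lemma}
\label{l:glue}
Let $8w<n\le T$ and put $\Delta=R_{B_n}(T)-R_{B_{n-8w}}(T)$. Then
$$
r(T)(n-4w)^d\le R_{B_n}(T)+C\big(\ell^d\Delta+\ell^2n^{d-1}\big).
$$
\end{lemma}

\begin{proof}
Let $B''\subset B'\subset B=B_n$ be concentric cubes of sides $n-8w$, $n-4w$ and $n$. Let $\Sigma$ be the set of sites of $B'$ that have a neighbor outside $B'$. Write $\xi$ for the process on $B$ started from full occupancy, and $N$ for the number of bad points in $\Sigma\times\{0,\ldots,T-1\}$.

\medskip
\noindent\emph{Step 1: there are few bad points.} If $N\ge C\ell^dj$, then we can find $j$ bad points in this set at mutual distances greater than $3w$. The corresponding events are independent. For $C_0$ large enough, Lemma~\ref{l:good} therefore gives
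$$
P[N\ge C\ell^dj]\le\big(T^{d+1}Ce^{-c\ell}\big)^j\le e^{-c'\ell j}.
$$
Take $j=\lceil(\Delta+1)/(c'\ell)\rceil$. The event $\{\tau_B\le T\}$ is contained in $\{\tau_{B''}\le T\}$, which is independent of $N$. Hence
$$
P[\tau_B\le T,\ N\ge C\ell^dj]\le e^{-R_{B''}(T)-\Delta-1}=e^{-1}P[\tau_B\le T],
$$
and consequently
\begin{equation}
\label{e:fewbad}
P\big[\tau_B\le T,\ N\le C(\ell^{d-1}\Delta+\ell^d)\big]\ge\tfrac12e^{-R_B(T)}.
\end{equation}

\medskip
\noindent\emph{Step 2: a short description of the process along $\Sigma$.} For $x\in\Sigma$ and an integer $0\le t\le T$, put $\alpha(x,t)=1$ if there is a site $z\in\xi_t$ with $|z-x|\le v\ell$ and $(z,t)$ fertile. Otherwise put $\alpha(x,t)=0$.

Let $(x,t)$ be good, with $x\in\Sigma$ and $w_2\le t\le T-w_2$. We claim that, for all $(x',t')\in\Sigma\times\Z$ within distance $w_1$ of $(x,t)$,
\begin{equation}
\label{e:spread}
\alpha(x,t-w_2)\le\alpha(x',t')\le\alpha(x,t+w_2).
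\end{equation}
In either inequality, suppose that $\alpha=1$ at the earlier point, so that an infected fertile point lies near it. By (G$_3$), an old and fertile point lies within distance $\ell$ of the later point. These two points are at spatial distance at most $w_1+2v\ell\le a(w_2-w_1)$, and their times differ by at least $w_2-w_1$. By (G$_2$) they are joined by an infection path, which stays in $B$ by (G$_1$). So $\alpha=1$ at the later point, as claimed.

We define a labelling $\chi:\Sigma\times\{0,\ldots,T-1\}\to\{0,1,*\}$. Put $\chi(x,t)=*$ in each of the following cases:
\begin{itemize}
\item $t<w_2$ or $t>T-w_2$;
\item $(x,t)$ is bad;
\item $\alpha$ is not constant on the points of $\Sigma\times\Z$ within distance $w_1$ of $(x,t)$.
\end{itemize}
In all other cases put $\chi(x,t)=\alpha(x,t)$.

For a fixed $x$, the sum of the differences $\alpha(x,t+w_2)-\alpha(x,t-w_2)$ over $w_2\le t\le T-w_2$ telescopes, and is at most $2w_2$. By \eqref{e:spread}, such a difference can be negative only at a bad point, and it equals $1$ at every good point that falls under the third case. The total number of stars is therefore at most $2N+4w_2|\Sigma|$. On the event in \eqref{e:fewbad}, this is at most
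$$
m=\big\lceil C\big(\ell^{d-1}\Delta+\ell n^{d-1}\big)\big\rceil.
$$

Along the time line of a site, the first label is a star, and the labels $0$ and $1$ are never adjacent. So $\chi$ is determined by the positions of the stars and the label that follows each of them. There are at most $T^{Cm}$ such labellings with at most $m$ stars.

\medskip
\noindent\emph{Step 3: extinction is not affected by extra infections at the label $1$.} Given a labelling $\chi$, let $S_i$ be the union of the segments $\{x\}\times[t,t+1)$ with $\chi(x,t)=i$. Let $\cE_\chi$ be the event that no infection path inside $B'$ leads
$$
\text{from }\ (B'\times\{0\})\cup S_1\ \text{ to }\ (B'\times\{T\})\cup S_0.
$$
For a fixed $\chi$, this event depends only on the marks in $B'$. We claim that if $\tau_B\le T$, then $\cE_\chi$ occurs for the labelling constructed in Step~2.

First, no point of $S_0$ is infected. Indeed, suppose that $\chi(x,t)=0$ and that $x\in\xi_u$ for some $u\in[t,t+1)$. An infection path from time $0$ to $(x,u)$ passes through an infected fertile point at time $t-\ell$. By (G$_1$), this point is within distance $v\ell$ of $x$. So $\alpha(x,t-\ell)=1$, which contradicts $\chi(x,t)=0$. Since $\xi_T=\emptyset$, a path that passes through an infected point can reach neither $S_0$ nor time $T$ afterwards. This deals with the paths that start at time $0$.

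Now consider a path that starts from $(x,u)$, with $u\in[t,t+1)$ and $\chi(x,t)=1$. Until time $t+\ell+1<T$ it stays within distance $v\ell$ of $x$. There $\alpha=1$, so the path does not meet $S_0$. If it lasts until time $t+\ell+1$, its position $(z',t+\ell+1)$ is old. Since $\alpha(x,t-w_1)=1$, there is an infected fertile point $(z,t-w_1)$ with $|z-z'|\le2v\ell\le aw_1$. By (G$_2$) and (G$_1$), the point $(z',t+\ell+1)$ is infected. The claim follows from the previous paragraph.

Together with \eqref{e:fewbad}, this shows that some deterministic labelling $\chi$ with at most $m$ stars satisfies
\begin{equation}
\label{e:chi}
P[\cE_\chi]\ge\tfrac12T^{-Cm}e^{-R_B(T)}.
\end{equation}

\medskip
\noindent\emph{Step 4: reflection.} Tile the cube of side $k(n-4w)$ with $k^d$ copies of $B'$, in such a way that adjacent copies are mirror images of each other. The two endpoints of an edge between copies then correspond to the same site $x\in\Sigma$. We require that $\cE_\chi$ occur in each copy, and that such an edge carry no link during $[t,t+1)$ whenever $\chi(x,t)=*$. By independence, this has probability at least $(P[\cE_\chi]e^{-d\lambda m})^{k^d}$.

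On this event, consider an infection path that starts at time $0$. When it first passes to another copy, the label is neither $*$ nor $0$. It therefore enters the new copy at a point of $S_1$. By induction the same is true at each later passage, and the path cannot reach time $T$. So the process on the large cube is extinct at time $T$. Letting $k\to\infty$, we get
$$
r(T)(n-4w)^d\le-\log P[\cE_\chi]+d\lambda m.
$$
The lemma follows from \eqref{e:chi} and the inequality $\log T\le\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reflect}]
Fix $T$ and put $\delta(n)=r(T)n^d-R_{B_n}(T)$. We show by induction on $n$ that $\delta(n)\le Cn^{d-1}\ell^{d+1}$. This is clear if $n\le8w$. If $n>8w$ and $\delta(n)\le\delta(n-8w)$, it follows from the induction hypothesis, with the same constant. In the remaining case,
$$
\Delta\le r(T)\big(n^d-(n-8w)^d\big)\le C\ell n^{d-1},
$$
and Lemma~\ref{l:glue} gives the bound directly.
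\end{proof}

\begin{corollary}
\label{c:rate}
For all $t\ge1$, we have $\gamma\le r(t)\le\gamma+Ct^{-c}$.
\end{corollary}

\begin{proof}
Let $n$ be large and $T=n^\kappa$. By Proposition~\ref{p:early}, Lemma~\ref{l:basic}(3) and \eqref{e:r},
$$
R_{B_n}(T)\le\log\big(12E[\tau_{B_n}]\big)\le r(T^2)n^d+\log(12T^2).
$$
Proposition~\ref{p:reflect} then gives $r(n^\kappa)-r(n^{2\kappa})\le Cn^{-1/2}$. Summing along $n,n^2,n^4,\ldots$, we get $r(n^\kappa)-\gamma\le Cn^{-1/2}$. The result follows because $r$ is monotone and bounded.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:convex}]
Partition $\td D_n$ into maximal dyadic cubes, with sides $k_i\le Cn$. A cube of side $k$ in this partition lies within distance $2k$ of the complement of $\td D_n$. By convexity, at most $Ckn^{d-1}$ sites of $\td D_n$ are this close to the complement. Each of the $O(\log n)$ possible sides thus contributes at most $Cn^{d-1}$ to $\sum_ik_i^{d-1}$. With $T=n^\kappa$, Propositions~\ref{p:early} and~\ref{p:reflect} give
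$$
\log\big(12E[\tau_{\td D_n}]\big)\ge R_{\td D_n}(T)\ge\sum_iR_{B_{k_i}}(T)\ge\gamma|\td D_n|-Cn^{d-1}(\log n)^{d+2}.
$$
It remains to recall that $\td D_n\subset D_n$ and $|D_n\setminus\td D_n|\le Cn^{d-1}$.
\end{proof}

\section{The cost of a boundary}
\label{s:boundary}

In this section $(V,E)$ is the torus $\T_N$, with $N\ge3$. For a time $u>0$, we consider the marks in $[0,u]$ under the law
$$
Q=P[\ \cdot\mid\tau_{\T_N}\le u].
$$
For $I\subset V\cup E$, let $H(I)$ be the relative entropy of $Q$ with respect to $P$, when both are restricted to the marks on the sites and edges in $I$. Then $H(V\cup E)=R_{\T_N}(u)$. Put
$$
J(u)=H(V\cup E)-H(V).
$$
This is the mean relative entropy of the links, conditionally on the death marks.

\begin{lemma}
\label{l:shearer}
Every subgraph $G'=(V',E')$ of $\T_N$ satisfies
$$
R_{G'}(u)\le\frac{|V'|}{N^d}\,R_{\T_N}(u)-\frac{d|V'|-|E'|}{dN^d}\,J(u).
$$
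\end{lemma}

\begin{proof}
Since $P$ is a product measure, the increment $H(I\cup\{i\})-H(I)$, for $i\notin I$, is the mean relative entropy of the conditional law of the marks on $i$, given those on $I$, with respect to their Poisson law. By convexity, it increases with $I$.

Order $V\cup E$ so that the sites come first, and let $b_i$ be the increment of $H$ when $i$ is added to the set of all its predecessors. Then $H(I)\le\sum_{i\in I}b_i$ for every $I$. The $b_i$ add up to $R_{\T_N}(u)-J(u)$ over the sites, and to $J(u)$ over the edges.

Under $Q$, the event $\{\tau_{G'}\le u\}$ has probability one. Hence
$$
R_{G'}(u)\le H(V'\cup E')\le\sum_{i\in V'\cup E'}b_i.
$$
We average this inequality over the images of $G'$ under the automorphisms of the torus. These act transitively on the $N^d$ sites and on the $dN^d$ edges, which gives the result.
\end{proof}

The next proposition says that the conditioning cannot act on the death marks alone. What matters is that the constant does not depend on the time.

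\begin{proposition}
\label{p:links}
There exist $c>0$ and $t_0$ such that, for all $t\ge t_0$ and $N\ge(\log t)^{d+2}$, there is a time $u\in[t,2t]$ with $J(u)\ge cN^d$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1)$ so small that $\lambda'=\lambda(1-\eta)/(1+\eta)$ is larger than $\lambda_c(\Z^d)$, and write $\gamma'=\gamma(d,\lambda')>0$. Put $K=1+2d\lambda$ and $L=\log(4/\eta)>1$. Write $R=R_{\T_N}$. By the mean value theorem and Lemma~\ref{l:basic}(1), we can choose $u\in[t,2t]$ with
\begin{equation}
\label{e:mvt}
-R'(u)\le KN^d/t.
\end{equation}

Let $\xi$ be the process started from $V$, and let $h_s(A)=P[\xi^A_{u-s}=\emptyset]$. The law $Q$ is a Doob transform. Under it, death marks at $x$ and links on $e$ have the predictable intensities $\rho_x(s)$ and $\lambda\rho_e(s)$, where
$$
\rho_x(s)=\frac{h_s(\phi_x\xi_{s-})}{h_s(\xi_{s-})}\ge1,\qquad\rho_e(s)=\frac{h_s(\phi_e\xi_{s-})}{h_s(\xi_{s-})}\le1.
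$$
For $s\le u-1$, Harris's inequality gives
\begin{equation}
\label{e:lip}
h_s(A\cup\{x\})\ge h_s(A)\,h_s(\{x\})\ge e^{-K}h_s(A),
\end{equation}
so that $\rho_x(s)\le e^K$. We measure how often the intensities differ appreciably from their unconditioned values by
$$
\cX=E_Q\int_0^{u-L}\big|\{x:\rho_x(s)>1+\eta\}\big|\,\d s,\qquad
\cY(\beta)=E_Q\int_0^{u}\big|\{e:\rho_e(s)<1-\beta\}\big|\,\d s.
$$

\medskip
\noindent\emph{Step 1: few sites are infected at time $u-L$.} Suppose that $x\in\xi_{u-L}$. With probability $e^{-KL}$, there is no death mark and no link at $x$ during $[u-L,u]$. In that case the rest of the process evolves on the torus with $x$ removed, and it dies by time $u$ with probability at least $h_{u-L}(\xi_{u-L})$. Hence
$$
P[\xi_u=\{x\}]\ge e^{-KL}P[x\in\xi_{u-L},\ \xi_u=\emptyset].
$$
Since $-R'(u)=\sum_xP[\xi_u=\{x\}]/P[\xi_u=\emptyset]$, it follows from \eqref{e:mvt} that
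\begin{equation}
\label{e:late}
E_Q|\xi_{u-L}|\le Ke^{KL}N^d/t.
\end{equation}

\medskip
\noindent\emph{Step 2: $\cX+\cY(\eta)\ge cN^d$.} Consider the contact process with recovery rate $1+\eta$ and infection rate $\lambda(1-\eta)$. Let $\Omega'$ be its generator and $h'_s$ the analogue of $h_s$, and put $F_s=-\log h'_s$. The backward equation and the inequality $e^{-z}-1\ge-z$ give $(\partial_s+\Omega')F_s\ge0$. As in \eqref{e:lip}, for $s\le u-1$, adding a site to $A$ increases $F_s(A)$ by an amount in $[0,K]$.

We compare the rates under $Q$ with those of $\Omega'$. Dynkin's formula yields
$$
E_Q\big[F_{u-L}(\xi_{u-L})\big]-F_0(V)\ge-Ke^K\cX-K\lambda\,\cY(\eta).
$$
The modified process is a time change of the process with parameter $\lambda'$. We apply Proposition~\ref{p:reflect} to the latter, with $n=N$ and $T=\lceil\max(4t,N)\rceil$. Since $N\ge(\log t)^{d+2}$, this gives $F_0(V)\ge\gamma'N^d/2$ when $t_0$ is large. On the other hand $F_{u-L}(A)\le K|A|$, so by \eqref{e:late} the expectation above is at most $\gamma'N^d/4$ when $t_0$ is large. The claim follows.

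\medskip
\noindent\emph{Step 3: favored death marks are followed by suppressed links.} Let $s\le u-L$, and start the process at time $s$ from a set $A$ with $h_s(A\setminus\{x\})>(1+\eta)h_s(A)$. In this step, a set or a space-time point \emph{survives} if it is connected to time $u$, and \emph{dies} otherwise.

The probability that $A\setminus\{x\}$ dies while $(x,s)$ survives is
$$
h_s(A\setminus\{x\})-h_s(A)\ge\tfrac\eta2\,h_s(A\setminus\{x\}).
$$
By Harris's inequality, the probability that $A\setminus\{x\}$ dies and $x$ has no death mark in $[s,s+L]$ is at most $e^{-L}h_s(A\setminus\{x\})$, and $e^{-L}=\eta/4$. So with probability at least $\frac\eta4h_s(A)$, the set $A\setminus\{x\}$ dies, the point $(x,s)$ survives, and $x$ has a death mark in $[s,s+L]$.

On this event, some link at $x$, occurring between time $s$ and the first such death mark, leads to a neighbor that survives using only later marks. Take the last link with this property, say on $e=\{x,y\}$ at time $\sigma$. Once this link is removed, the configuration belongs to the event
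$$
\cE_{e,\sigma}=\left\{\begin{array}{c}A\setminus\{x\}\text{ dies},\ x\text{ has no death mark in }[s,\sigma],\\ (x,\sigma)\text{ dies},\ (y,\sigma)\text{ survives}\end{array}\right\}.
$$
By the Mecke formula,
$$
\tfrac\eta4\,h_s(A)\le\lambda\sum_{e\ni x}\int_s^{s+L}P[\cE_{e,\sigma}]\,\d\sigma.
$$

The event $\cE_{e,\sigma}$ is preserved when links at $x$ during $[s,\sigma]$ are removed. So with probability at least $e^{-KL}P[\cE_{e,\sigma}]$, it occurs and there are no such links. In that case $A$ dies, but it would survive if a link were added on $e$ at time $\sigma$. The probability of this last event is exactly $h_s(A)\,E_Q[1-\rho_e(\sigma)\mid\xi_s=A]$. We have shown that
$$
\sum_{e\ni x}\int_s^{s+L}E_Q[1-\rho_e(\sigma)\mid\xi_s=A]\,\d\sigma\ge\frac{\eta e^{-KL}}{4\lambda}.
$$

Fix $\beta\in(0,\eta]$ such that the right-hand side is at least $4dL\beta$. Then
$$
\sum_{e\ni x}\int_s^{s+L}Q[\rho_e(\sigma)<1-\beta\mid\xi_s=A]\,\d\sigma\ge2dL\beta.
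$$
We sum over the sites $x$ with $\rho_x(s)>1+\eta$, take expectations, and integrate over $s\le u-L$. Each pair $(e,\sigma)$ receives total weight at most $2L$, so $\cY(\beta)\ge d\beta\cX$. Since also $\cY(\beta)\ge\cY(\eta)$, Step~2 gives $\cY(\beta)\ge cN^d$.

\medskip
\noindent\emph{Step 4: conclusion.} Let $\varphi_e(s)$ be the indicator of $\{\rho_e(s)<1-\beta\}$, and put
$$
Z=\sum_e\left(\lambda(1-e^{-\beta})\int_0^u\varphi_e(s)\,\d s-\beta\int_0^u\varphi_e(s)\,N^e(\d s)\right).
$$
Under $P$, conditionally on all the death marks, the links are still Poisson processes and the $\varphi_e$ are predictable. So the conditional expectation of $e^Z$ is $1$. The variational formula for relative entropy, applied to the conditional laws, gives $J(u)\ge E_Q[Z]$. Under $Q$, the process $N^e$ has intensity at most $\lambda(1-\beta)$ whenever $\varphi_e=1$. Therefore
$$
J(u)\ge\lambda\big(1-e^{-\beta}-\beta(1-\beta)\big)\cY(\beta)\ge\tfrac12\lambda\beta^2\,\cY(\beta)\ge cN^d.\qedhere
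$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all} and of the upper bound in Theorem~\ref{t:convex}]
A finite set $D$ spans $d|D|-|\partial D|/2$ edges, and it is a subgraph of $\T_N$ for $N$ large. Fix $t\ge t_0$. By Lemma~\ref{l:shearer}, Proposition~\ref{p:links} and monotonicity in time,
$$
R_D(2t)\le\frac{|D|}{N^d}R_{\T_N}(t)-c|\partial D|.
$$
Let $N\to\infty$. Lemma~\ref{l:basic}(3) and Corollary~\ref{c:rate} give
$$
\log E[\tau_D]\le\gamma|D|-c|\partial D|+C|D|t^{-c}+\log(2t).
$$
If $t$ is a large enough power of $|D|$, the last two terms are $O(\log|D|)$. They are negligible compared with $|\partial D|$, because $|\partial D|\ge|D|^{1-1/d}$ and $d\ge2$. This proves Theorem~\ref{t:all}. The same isoperimetric inequality gives $|\partial D_n|\ge cn^{d-1}$, which completes the proof of Theorem~\ref{t:convex}.
\end{proof}

\section{Extinction time on covers and on the torus}
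\label{s:cover}

A nonnegative function $f$ of subsets of a finite set is \emph{log-supermodular} if $f(A)f(B)\le f(A\cup B)f(A\cap B)$ for all $A,B$. The following lemma is the one-variable case of an inequality of Ruozzi \cite{Ru12}. We include its short proof.

\begin{lemma}
\label{l:ruozzi}
Let $g$ be a positive log-supermodular function on the subsets of $\{1,\ldots,q\}$, and let $a_1,b_1,\ldots,a_q,b_q>0$. Suppose that
$$
g(W)\le\prod_{i\le|W|}b_i\prod_{i>|W|}a_i\qquad\text{for all }W.
$$
Then $\sum_Wg(W)\le\prod_i(a_i+b_i)$.
\end{lemma}

\begin{proof}
Put $g^*(W)=\prod_{i\in W}b_i\prod_{i\notin W}a_i$. Let $W_1,\ldots,W_m$ be distinct sets, and let $n_i$ be the number of them that contain $i$. The hypothesis is unchanged if we permute the arguments of $g$, so we may assume that $n_1\ge\cdots\ge n_q$. Repeatedly replacing two of the sets by their union and intersection, we get
$$
\prod_{j=1}^mg(W_j)\le\prod_{j=1}^mg(\{i:n_i\ge j\})\le\prod_{i=1}^qb_i^{n_i}a_i^{m-n_i}=\prod_{j=1}^mg^*(W_j).
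$$
Thus, for every $m$, the product of the $m$ largest values of $g$ is at most the product of the $m$ largest values of $g^*$. In other words, $\log g$ is weakly majorized by $\log g^*$. Since the exponential is increasing and convex, $\sum_Wg(W)\le\sum_Wg^*(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
We consider two elementary Markov operators on $G$, each with a parameter $p\in(0,1)$. The first heals a given site $x$ with probability $p$. The second is attached to an ordered pair $(x,y)$ of neighbors: if $x$ is infected, it infects $y$ with probability $p$. If $\mathsf K$ is such an operator, let $\td{\mathsf K}$ be the operator on $\td G$ that applies its $k$ lifts independently. By the Lie--Trotter formula, the semigroup of the contact process on $G$ is a limit of products of operators $\mathsf K$, and the semigroup on $\td G$ is the limit of the corresponding products of operators $\td{\mathsf K}$.

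Elementary operators preserve the class of positive, decreasing, log-supermodular functions (compare \cite{BFKL}). Indeed, $\mathsf Kf(A)$ has one of the forms
$$
\sum_{Z\subset\{x\}}\omega(A,Z)\,f\big((A\setminus\{x\})\cup Z\big)\qquad\text{or}\qquad\sum_{Z\subset\{y\}}\omega(A,Z)\,f(A\cup Z).
$$
The weight $\omega$ depends on $A$ only through whether $x\in A$, and it vanishes when $x\notin A$ and $Z\ne\emptyset$. It is therefore log-supermodular in the pair $(A,Z)$. So is the second factor, because $f$ is log-supermodular and decreasing. Summing over $Z$ preserves log-supermodularity by the four functions theorem \cite{AD78}.

For a set $\td A$ of vertices of $\td G$, let $n(x)=|\td A\cap\pi^{-1}(x)|$ and $A_j=\{x:n(x)\ge j\}$. Let $f$ and $\td f$ be functions in the above class, on $G$ and $\td G$ respectively, such that
\begin{equation}
\label{e:sorted}
\td f(\td A)\le\prod_{j=1}^kf(A_j)\qquad\text{for all }\td A.
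\end{equation}
We claim that $\mathsf Kf$ and $\td{\mathsf K}\td f$ satisfy \eqref{e:sorted} as well.

Suppose first that $\mathsf K$ heals $x$, and put $q=n(x)$. Then $\td{\mathsf K}\td f(\td A)$ is the sum, over the subsets $W$ of the $q$ infected sites above $x$, of
$$
(1-p)^{|W|}p^{q-|W|}\,\td f\big((\td A\setminus\pi^{-1}(x))\cup W\big).
$$
Let $g(W)$ be this term divided by $\prod_{j>q}f(A_j)$. By \eqref{e:sorted}, Lemma~\ref{l:ruozzi} applies with $b_i=(1-p)f(A_i)$ and $a_i=pf(A_i\setminus\{x\})$. We have $a_i+b_i=\mathsf Kf(A_i)$ for $i\le q$, and $f(A_j)=\mathsf Kf(A_j)$ for $j>q$. This proves the claim in this case.

Suppose next that $\mathsf K$ infects $y$ from $x$, and put $l=n(y)$ and $q=n(x)-l$. If $q\le0$, then $\mathsf Kf(A_j)=f(A_j)$ for all $j$, and the claim holds because $\td{\mathsf K}\td f\le\td f$. Let $q>0$. The lifts of the edge $\{x,y\}$ form a perfect matching between the two fibers, so at least $q$ healthy sites above $y$ are exposed to infection. Since $\td f$ is decreasing, we get an upper bound by exposing only $q$ of them. Thus $\td{\mathsf K}\td f(\td A)$ is at most the sum, over the subsets $W$ of these $q$ sites, of
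$$
p^{|W|}(1-p)^{q-|W|}\,\td f(\td A\cup W).
$$
We divide by the product of the factors $f(A_j)=\mathsf Kf(A_j)$ with $j\le l$ or $j>l+q$. Lemma~\ref{l:ruozzi} then applies with $b_i=pf(A_{l+i}\cup\{y\})$ and $a_i=(1-p)f(A_{l+i})$. Since $a_i+b_i=\mathsf Kf(A_{l+i})$, the claim follows.

For $\eps\in(0,1)$, the functions $f(A)=\eps^{|A|}$ and $\td f(\td A)=\eps^{|\td A|}$ satisfy \eqref{e:sorted} with equality. We iterate the claim, pass to the limit, and take for $\td A$ the full vertex set. For the processes $\xi$ on $G$ and $\td\xi$ on $\td G$ started from full occupancy, this gives
$$
E\big[\eps^{|\td\xi_t|}\big]\le E\big[\eps^{|\xi_t|}\big]^k.
$$
The theorem follows on letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
For $n\ge3$, the torus $\T_{kn}$ is a $k^d$-fold cover of $\T_n$. Theorem~\ref{t:cover} gives $k^dR_{\T_n}(t)\le R_{\T_{kn}}(t)$, and letting $k\to\infty$ we find $R_{\T_n}(t)\le r(t)n^d$. By Lemma~\ref{l:basic}(3) and Corollary~\ref{c:rate},
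$$
\log E[\tau_{\T_n}]\le\gamma n^d+Cn^dt^{-c}+\log t.
$$
Taking for $t$ a large power of $n$ proves the upper bound.

For the lower bound, note that $B_n$ is obtained from $\T_n$ by deleting $dn^{d-1}$ edges. We apply Proposition~\ref{p:links} with $N=n$ and $t=n^\kappa$, and then Lemma~\ref{l:shearer}. This gives
$$
R_{B_n}(2n^\kappa)\le R_{\T_n}(n^\kappa)-cn^{d-1}.
$$
The left-hand side is at least $\log E[\tau_{B_n}]-\log(2n^\kappa)$ by Lemma~\ref{l:basic}(3), and $R_{\T_n}(n^\kappa)\le\log(12E[\tau_{\T_n}])$ by Proposition~\ref{p:early}. Since $d\ge2$, the logarithmic terms are absorbed by decreasing $c$.
\end{proof}

\begin{thebibliography}{MMVY16}

\bibitem[AD78]{AD78} R.\ Ahlswede, D.E.\ Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{43}, 183--185 (1978).

\bibitem[AKN87]{AKN} M.\ Aizenman, H.\ Kesten, C.M.\ Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} \textbf{111}, 505--531 (1987).

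\bibitem[BFKL97]{BFKL} V.\ Belitsky, P.A.\ Ferrari, N.\ Konno, T.M.\ Liggett. A strong correlation inequality for contact processes and oriented percolation. \emph{Stochastic Process. Appl.} \textbf{67}, 213--225 (1997).

\bibitem[BG90]{BG90} C.\ Bezuidenhout, G.\ Grimmett. The critical contact process dies out. \emph{Ann. Probab.} \textbf{18}, 1462--1482 (1990).

\bibitem[CGOV84]{CGOV} M.\ Cassandro, A.\ Galves, E.\ Olivieri, M.E.\ Vares. Metastable behavior of stochastic dynamics: a pathwise approach. \emph{J. Statist. Phys.} \textbf{35}, 603--634 (1984).

\bibitem[Ce15]{Ce15} R.\ Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.} \textbf{43}, 2458--2480 (2015).

\bibitem[CGFS86]{CGFS} F.R.K.\ Chung, R.L.\ Graham, P.\ Frankl, J.B.\ Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} \textbf{43}, 23--37 (1986).

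\bibitem[Du91]{Du91} R.\ Durrett. The contact process, 1972--1989. In \emph{Mathematics of random media}, Lectures in Appl. Math. \textbf{27}, 1--18, Amer. Math. Soc. (1991).

\bibitem[DG82]{DG82} R.\ Durrett, D.\ Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 535--552 (1982).

\bibitem[DS88]{DS88} R.\ Durrett, R.H.\ Schonmann. The contact process on a finite set II. \emph{Ann. Probab.} \textbf{16}, 1570--1583 (1988).

\bibitem[Ke87]{Ke87} H.\ Kesten. Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation. \emph{Illinois J. Math.} \textbf{31}, 99--166 (1987).

\bibitem[LP18]{LP18} G.\ Last, M.\ Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press (2018).

\bibitem[Li99]{Li99} T.M.\ Liggett. \emph{Stochastic interacting systems: contact, voter and exclusion processes}. Grundlehren der mathematischen Wissenschaften \textbf{324}, Springer (1999).

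\bibitem[MT10]{MT10} M.\ Madiman, P.\ Tetali. Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory} \textbf{56}, 2699--2713 (2010).

\bibitem[Mo93]{Mo93} T.\ Mountford. A metastable result for the finite multidimensional contact process. \emph{Canad. Math. Bull.} \textbf{36}, 216--226 (1993).

\bibitem[Mo99]{Mo99} T.\ Mountford. Existence of a constant for finite system extinction. \emph{J. Statist. Phys.} \textbf{96}, 1331--1341 (1999).

\bibitem[MMVY16]{MMVY} T.\ Mountford, J.-C.\ Mourrat, D.\ Valesin, Q.\ Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} \textbf{126}, 1974--2013 (2016). arXiv:1203.2972.

\bibitem[Ru12]{Ru12} N.\ Ruozzi. The Bethe partition function of log-supermodular graphical models. \emph{Advances in Neural Information Processing Systems} \textbf{25} (2012).

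\bibitem[SV17]{SV17} B.\ Schapira, D.\ Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields} \textbf{169}, 871--899 (2017).

\bibitem[SV18]{SV18} B.\ Schapira, D.\ Valesin. Exponential rate for the contact process extinction time. arXiv:1806.04491 (2018).

\bibitem[Sc85]{Sc85} R.H.\ Schonmann. Metastability for the contact process. \emph{J. Statist. Phys.} \textbf{41}, 445--464 (1985).

\end{thebibliography}
\end{document}
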